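\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[style=definition,sibling=theorem]{definition}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp monitoring horizons for asymptotic e-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymptotic e-process satisfies Ville's inequality in the limit of an approximation index $m$, up to a monitoring horizon $r_m$. For the cumulative product of factors with conditional means at most $1+\varepsilon_m$, Massiani, Schulze and Mollenhauer obtained this guarantee when $r_m\varepsilon_m\to0$. We replace this sufficient condition by necessary and sufficient ones that need no moment assumptions. For arbitrarily dependent factors, all betting strategies give asymptotic e-processes exactly when the accumulated squared Hellinger distance to exact e-variables vanishes in probability. This rests on a sharp nonasymptotic version of Ville's inequality. For independent factors, the product is an asymptotic e-process exactly when it is valid at deterministic times and its running maximum is tight. For i.i.d.\ factors, we determine all valid horizons from the law of one factor, and we prove a converse to the asymptotic Ville's inequality. In particular, for nondegenerate factors with bias $\varepsilon_m$, the horizon $o(1/\varepsilon_m)$ improves to the optimal $o(1/\varepsilon_m^2)$ for arbitrary bets, and to infinity for the product itself.
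\end{abstract}

{\small\noindent\textbf{2020 Mathematics Subject Classification:} 62L10, 60G40, 60G42, 60G50\par}
{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

A \emph{sequential test} inspects the data as they arrive and may stop at any time. E-processes make this possible. They are nonnegative processes whose expectation under the null is at most one at every stopping time, so that by Ville's inequality they reach $1/\alpha$ with probability at most $\alpha$ \citep{RW}. The usual way to build one is to multiply conditional e-variables, or to bet a fraction of the current wealth on each of them. When the factors involve estimated quantities, each is slightly biased, and one needs to know for how long the resulting process can be monitored.

\paragraph*{Asymptotic e-processes.}
Building on \citet{IWR} and \citet{Chugg}, \citet{MSM} formalize this question with arrays $(E_{m,n})$, where $m$ indexes the quality of approximation and $n$ is time. Given horizons $r=(r_m)$, the array is a \emph{strongly $r$-asymptotic e-process} ($r$-SAEP) if its expectations at stopping times $\tau_m\le r_m$ are asymptotically at most one, uniformly over the null $\cP$. It is an \emph{$r$-asymptotic e-process} ($r$-AEP) if this holds after truncation at any fixed level. Either property gives the asymptotic Ville's inequality (their Theorem 5.1):
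\begin{equation}\label{eq:ville}
\limsup_{m\to\infty}\sup_{P\in\cP}P\Big[\sup_{n\le r_m}E_{m,n}\ge\frac1\alpha\Big]\le\alpha
\qquad\text{for all }\alpha\in(0,1).
\end{equation}
They obtain horizons by requiring the accumulated positive drift to vanish in $L_1$ (their Theorem 4.6). For a product $E_{m,n}=\prod_{i\le n}e_{m,i}$ whose factors have conditional means at most $1+\varepsilon_m$, this gives the condition $r_m\varepsilon_m\to0$ (their Theorem 6.1). The later type-I error bound of \citet{Reyero} also allows exceptional events, and is likewise governed by the accumulated bias.

\paragraph*{Accumulated bias does not determine the horizon.}
Suppose that the factors have conditional mean exactly $1+\varepsilon_m$, with $0<\varepsilon_m\to0$, and bounded conditional variances. Suppose also that they are nondegenerate, meaning that the conditional mean of $1\wedge(e_{m,n}-1)^2$ is bounded away from zero. Besides the product, consider the betting processes $\prod_{i\le n}(1-\lambda_{m,i}+\lambda_{m,i}e_{m,i})$ with predictable $\lambda_{m,i}\in[0,1]$. \Cref{thm:three-horizons} shows that there are three different horizons:
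\begin{center}
\begin{tabular}{ll}
\hline
Property & Valid horizons\\
\hline
The product is an $r$-SAEP & exactly those with $r_m\varepsilon_m\to0$\\
Every betting process is an $r$-AEP & exactly those with $r_m\varepsilon_m^2\to0$\\
The product is an $r$-AEP & all, including $r_m=\infty$\\
\hline
\end{tabular}
\end{center}
The last two lines remain true with \eqref{eq:ville} in place of the $r$-AEP property. The known condition is thus sharp for untruncated expectations, but much too restrictive for testing. The expectation $(1+\varepsilon_m)^n$ grows on rare paths that have long since crossed any fixed threshold.

\paragraph*{This work: exact criteria.}
We look for conditions that characterize the valid horizons without assumptions on means, variances or tails. We find them in three settings: for all bets on arbitrary factors, for products of independent factors, and, in explicit form, for products of i.i.d.\ factors. All results are uniform over composite nulls and allow infinite horizons.

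\subsection{Summary of contributions}

We measure the error of a factor by its \emph{defect}, which is comparable to the squared Hellinger distance from its conditional law to the laws of mean at most one. \Cref{thm:sharp-ville} is a sharp version of Ville's inequality in terms of the cumulative defect. \Cref{thm:all-bets} shows that every betting process is an $r$-AEP if and only if the cumulative defect vanishes in probability. \Cref{thm:drift} deduces a drift criterion for general processes. It extends the supermartingale criterion of \citet[Section 4]{MSM} to $r$-AEPs, an extension that they left open, and it accounts for every $r$-AEP up to domination.

We then study a single product. By \cref{thm:independent}, a product of independent factors is an $r$-AEP if and only if it is valid at deterministic times and its running maximum is tight. \Cref{thm:iid} determines the valid horizons for i.i.d.\ factors from their common law. It also shows that \eqref{eq:ville} is equivalent to the $r$-AEP property on long horizons. \Cref{thm:three-horizons} gives the table above, with dependent factors and variances that may vanish. \Cref{prop:observable} extends the horizon $o(1/\varepsilon_m)$ in a data-dependent way, assuming only the bound on the conditional means.

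Several ideas come from earlier work. Changing to a nearby measure under which a test is exact underlies the total variation bound of \citet{GHL} for model-X tests. The duality in \cref{lem:defect}(i) is an instance of the duality between power utility and Hellinger-type projections \citep{CSL,LRR}. The closest precedent for \cref{thm:all-bets} is the theory of asymptotic arbitrage, where Hellinger integrals characterize the tightness of all wealth processes \citep{KK,Rokhlin}. Our question concerns the exact constant one in place of tightness. The second step in the proof of \cref{thm:independent} follows the pattern of the inequalities of Ottaviani and Hoffmann-J\o rgensen \citep[Chapter 6]{LT}. In \cref{thm:iid}, the time scale is of the type introduced by \citet{Pruitt}, and the jump condition is a uniform, finite-horizon form of the integral test of \citet{Erickson} for a single random walk. We also use Lindley's recursion and the Cram\'er--Lundberg device of taking a power of the product \citep{Asmussen}. Finally, \citet{MW} use bounded horizons for a different purpose, namely to sharpen asymptotic confidence sequences.

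\subsection{Structure of this paper}

\Cref{sec:prelim} fixes the setting. \Cref{sec:ville} introduces the defect and states the sharp inequality. \Cref{sec:char} treats betting processes and general processes, and \cref{sec:products} treats cumulative products. The proofs are in \cref{sec:proofs}, and three auxiliary lemmas are in \cref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Let $\cP$ be a set of probability measures on a measurable space. For each $m\in\N$, let $(\cF_{m,n})_{n\in\N}$ be a filtration and let $r_m\in\{1,2,\dots,\infty\}$. A \emph{process} is an array $E=(E_{m,n})$ of $\cF_{m,n}$-measurable variables with values in $[0,\infty)$. Time indices $n\le r_m$ are always finite, and we put $E_{m,\infty}=\limsup_nE_{m,n}$. Let $\cT_m$ be the set of bounded stopping times $\tau\le r_m$ of the $m$-th filtration. We write
\[
E_m^*=\sup_{n\le r_m}E_{m,n},\qquad
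V_m^P(t)=\sup_{\tau\in\cT_m}\E_P[E_{m,\tau}\wedge t],\qquad
\psi(x)=1\wedge(x-1)^2 .
\]
Variables $Y_m^P\in[0,\infty]$ \emph{vanish in probability} if $\sup_{P\in\cP}P[Y_m^P>\delta]\to0$ for every $\delta>0$.

\paragraph*{Asymptotic e-variables and e-processes.}
The following notions are due to \citet{IWR} and \citet[Definition 3.1]{MSM}. We omit their qualifier ``uniformly''.

\begin{definition}
A sequence $(Y_m)$ of nonnegative variables is an \emph{asymptotic e-variable} if $\limsup_m\sup_{P\in\cP}\E_P[Y_m\wedge t]\le1$ for every finite $t>0$. A process $E$ is an \emph{$r$-AEP} if $(E_{m,\tau_m})_m$ is an asymptotic e-variable for all, possibly infinite, stopping times $\tau_m\le r_m$. It is an \emph{$r$-SAEP} if the same holds with $t=\infty$. When $r_m=\infty$ for all $m$, we write $\infty$-AEP.
\end{definition}

We use the following standard reformulation; compare \citet[Sections 3 and 5]{MSM}.

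\begin{restatable}{lemma}{lemReduction}\label{lem:reduction}
A process is an $r$-AEP if and only if $\limsup_m\sup_PV_m^P(t)\le1$ for every finite $t\ge1$, and an $r$-SAEP if and only if this holds for $t=\infty$. Moreover, $tP[E_m^*\ge t]\le V_m^P(t)$ for finite $t$. In particular, every $r$-AEP satisfies \eqref{eq:ville}.
\end{restatable}

\paragraph*{Products and bets.}
\emph{Factors} are $\cF_{m,n}$-measurable variables $e_{m,n}\in[0,\infty)$, $n\ge1$. A \emph{bet} is an array of $\cF_{m,n-1}$-measurable variables $\lambda_{m,n}\in[0,1]$, and its \emph{betting process} is
\[
E^\lambda_{m,n}=\prod_{i=1}^n(1-\lambda_{m,i}+\lambda_{m,i}e_{m,i}),\qquad E^\lambda_{m,0}=1 .
\]
The bet $\lambda\equiv1$ gives the \emph{cumulative product}. An initial factor $e_{m,0}$ can be accommodated by shifting time by one and starting from the trivial $\sigma$-algebra.

\section{Sharp Ville's inequality}\label{sec:ville}

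The bias of a factor ignores how much randomness accompanies it. The following quantity accounts for both, and it is finite for every law.

\begin{definition}[Defect]
The \emph{defect} of a law $\mu$ on $[0,\infty)$ is
\[
d(\mu)=1-\inf_{\lambda\in[0,1]}\int\frac{\mu(\mathrm dx)}{1-\lambda+\lambda x}.
\]
Given factors, $d^P_{m,n}$ is the defect of the conditional law of $e_{m,n}$ given $\cF_{m,n-1}$ under $P$. The \emph{cumulative defect} is $D_m^P=\sum_{1\le n\le r_m}d^P_{m,n}$.
\end{definition}

\begin{restatable}{lemma}{lemDefect}\label{lem:defect}
Let $\mu$ be a law on $[0,\infty)$, and let $\varepsilon\ge0$ and $v,w>0$. Then $d(\mu)\in[0,1)$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\sqrt{1-d(\mu)}$ is the maximum of the Hellinger affinity $\int\sqrt{\mathrm d\mu\,\mathrm d\nu}$ over the laws $\nu$ on $[0,\infty)$ with mean at most one.
\item If $\mu$ has mean at most $1+\varepsilon$, then $d(\mu)\le\varepsilon$. If also $\int\psi\dd\mu\ge v$, then $d(\mu)\le\varepsilon^2/(2v)$.
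\item If $\mu$ has mean $1+\varepsilon$ and $\int(x-1)^2\dd\mu\le w$, then $d(\mu)\ge\min\{\varepsilon/4,\varepsilon^2/(8w)\}$.
\item For $L\ge1$, we have $d(\mu)\le\big(\int(x\wedge L)\dd\mu-1\big)^++\mu((L,\infty))$.
\end{enumerate}
\end{restatable}

\begin{restatable}{theorem}{thmSharp}\label{thm:sharp-ville}
Let $\alpha\in(0,1)$ and $\delta\in[0,1-\alpha]$. For arbitrary factors, every betting process $E=E^\lambda$ satisfies, for all $m$ and $P$,
\[
P\Big[E_m^*\ge\frac1\alpha\Big]\le\alpha V_m^P\Big(\frac1\alpha\Big)
\le\Big(\sqrt{\alpha(1-\delta)}+\sqrt{\delta(1-\alpha)}\Big)^2+P[D_m^P>\delta].
\]
For each such $\alpha$ and $\delta$, both inequalities are equalities for some product with $D_m^P\le\delta$.
\end{restatable}

For exact conditional e-variables the defects are zero, and $\delta=0$ gives Ville's inequality. By \cref{lem:defect}(ii), the bound can tend to $\alpha$ even when the accumulated bias tends to infinity.

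\section{Characterizations by the cumulative defect}\label{sec:char}

\subsection{Betting processes}

Factors are exact conditional e-variables if and only if all their betting processes are e-processes. The asymptotic counterpart holds with no assumption on the factors.

\begin{restatable}{theorem}{thmBets}\label{thm:all-bets}
Every betting process is an $r$-AEP if and only if the cumulative defect $D_m^P$ vanishes in probability.
\end{restatable}

\subsection{General processes}

For a process $E$, let $\eta_{m,n}=\E_P[E_{m,n+1}\mid\cF_{m,n}]-E_{m,n}$, which depends on $P$ and may equal $+\infty$. We apply \cref{thm:all-bets} to $1+E$. Adding one discounts the errors made while $E$ is small.

\begin{restatable}{theorem}{thmDrift}\label{thm:drift}
Let $E$ be a process such that $(E_{m,0})_m$ is an asymptotic e-variable. Consider the statements:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{n<r_m}\eta_{m,n}^+$ vanishes in probability;
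\item the cumulative defect of the factors $(1+E_{m,n})/(1+E_{m,n-1})$ vanishes in probability;
\item $E$ is an $r$-AEP.
\end{enumerate}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}. The three statements are equivalent if $E_{m,0}=1$, $\eta_{m,n}\ge0$ and $E_{m,n+1}\le C(1+E_{m,n})$ for a constant $C\ge1$.

In general, \textup{(c)} holds if and only if there are processes $L^P\ge E$, $P\in\cP$, that satisfy \textup{(b)} and the assumption on the initial value, where $L^P$ is evaluated under $P$.
\end{restatable}

\paragraph*{Discussion.}
Theorem 4.6 of \citet{MSM} assumes integrability and convergence in $L_1$ in (a), and concludes that $E$ is an $r$-SAEP. For \eqref{eq:ville}, condition (b) suffices, and it can hold when every $\eta_{m,n}$ is infinite. The implication (a)$\Rightarrow$(c) alone can also be obtained by localization, as in \citet{RS}.

\section{Cumulative products}\label{sec:products}

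A particular bet may remain valid for much longer than the least favorable one. In this section $E$ is the cumulative product.

\subsection{Independent factors}

We call the factors \emph{independent} if $e_{m,n}$ is independent of $\cF_{m,n-1}$ under every $P\in\cP$, for all $m$ and $n$.

\begin{restatable}{theorem}{thmIndependent}\label{thm:independent}
A product of independent factors is an $r$-AEP if and only if
\begin{gather*}
\limsup_{m\to\infty}\sup_{P\in\cP}\sup_{n\le r_m}\E_P[E_{m,n}\wedge t]\le1\quad\text{for every finite }t,\tag{F}\\
\lim_{K\to\infty}\limsup_{m\to\infty}\sup_{P\in\cP}P[E_m^*\ge K]=0.\tag{T}
\end{gather*}
\end{restatable}

\paragraph*{Discussion.}
For products that are valid at fixed times in the sense of (F), this is a dichotomy. Either \eqref{eq:ville} holds at every level, or the asymptotic type-I error stays bounded away from zero however high the threshold is.

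Neither condition can be omitted, and independence is needed. With $r_m=1$ and $1/e_{m,1}$ uniform on $(0,1)$, both \eqref{eq:ville} and (T) hold but (F) fails. With $r_m=\infty$ and independent standard normal variables $G_i$, the process $\exp(G_1+\dots+G_n-m\sqrt n)$ satisfies (F), but violates (T) by the law of the iterated logarithm. Finally, let $r_m=2$, let $E_{m,1}$ be uniform on $\{1/2,3/2\}$, and let $E_{m,2}=2-E_{m,1}$. This product of dependent factors satisfies (F) and (T), yet it can always be stopped at the value $3/2$.

\subsection{Identically distributed factors}\label{sec:iid}

We call independent factors \emph{i.i.d.}\ if, for each $m$ and $P$, they share one law. We exclude the trivial law concentrated at $1$. Write $e=e_{m,1}$, $X=\log e\in[-\infty,\infty)$ and $\zeta=(X+2)^-\in[0,\infty]$, and define
\begin{equation}\label{eq:characteristics}
\beta(t)=\E_P[e\wedge t]-1,\qquad
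h=\E_P[\psi(e)]+|\beta(2)|,\qquad
a(x)=h+\E_P[\zeta\wedge x].
\end{equation}
These quantities depend on $m$ and $P$. They are finite for every law, and $0<h\le2$. Roughly, $\log E$ needs $1/h$ steps to move by a constant and $x/a(x)$ steps to descend by $x$. Put
\[
J(K)=\E_P\Big[\Big(r_m\wedge\frac{X}{a(X)}\Big)\one_{\{X>K\}}\Big].
\]

\begin{restatable}{theorem}{thmIid}\label{thm:iid}
A product of i.i.d.\ factors is an $r$-AEP if and only if
\begin{gather*}
\lim_{m\to\infty}\sup_{P\in\cP}\Big(r_m\wedge\frac1h\Big)\beta(t)^+=0\quad\text{for every finite }t\ge2,\tag{B}\\
\lim_{K\to\infty}\limsup_{m\to\infty}\sup_{P\in\cP}J(K)=0.\tag{J}
\end{gather*}
If $\inf_{P\in\cP}r_mh\to\infty$, in particular if $r_m=\infty$ for all $m$, these properties are also equivalent to the asymptotic Ville's inequality \eqref{eq:ville}.
\end{restatable}

\paragraph*{Discussion.}
Condition (B) says that the bias accumulates for only $1/h$ steps. After that the product is small, and (J) prevents a large factor from bringing it back. For example, let $e=\exp(x_m)$ with probability $1/m$ and $e=1/2$ otherwise, where $x_m\to\infty$. Then (B) always holds, and $E$ is an $r$-AEP if and only if $r_m\wedge x_m=o(m)$.

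Since $a\ge h\ge\E_P[\psi(e)]$, the product is an $\infty$-AEP whenever $(e_{m,1})_m$ is an asymptotic e-variable, $\E_P[\psi(e)]$ is bounded away from zero, and $X^+$ is uniformly integrable over $m$ and $P$. This covers $e=\exp(T_m-1/2)$, where $T_m$ has Student's distribution with $m+3$ degrees of freedom. These factors have infinite mean, so their product is not an $r$-SAEP even for $r_m=1$.

\subsection{Dependent factors with bounded bias}

We return to the hypothesis of \citet[Theorem 6.1]{MSM}: for all $m$, $n$ and $P$,
\begin{equation}\label{eq:bias}
\E_P[e_{m,n}\mid\cF_{m,n-1}]\le1+\varepsilon_m\quad P\text{-a.s.},\qquad 0<\varepsilon_m\to0 .
\end{equation}
Part (i) below is their result, included for comparison.

\begin{restatable}{theorem}{thmThree}\label{thm:three-horizons}
Assume \eqref{eq:bias} and $\E_P[\psi(e_{m,n})\mid\cF_{m,n-1}]\ge v_m>0$ for all $m$, $n$ and $P$. Let $\kappa_m=\varepsilon_m/v_m$.
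\begin{enumerate}[label=(\roman*)]
\item If $r_m\varepsilon_m\to0$, the product is an $r$-SAEP.
\item If $r_m\varepsilon_m(1\wedge\kappa_m)\to0$, every betting process is an $r$-AEP.
\item If $(r_m\varepsilon_m)\wedge\kappa_m\to0$, the product is an $r$-AEP.
\end{enumerate}
For every horizon, the product satisfies $V_m^P(t)\le\min\{\exp(r_m\varepsilon_m),t^{4\kappa_m}\}$ for $t\ge1$.

Suppose in addition that, under some $P\in\cP$, \eqref{eq:bias} is an equality and $\E_P[(e_{m,n}-1)^2\mid\cF_{m,n-1}]\le Cv_m$ for all $m,n$ and a constant $C$. Then each of the three conditions is also necessary. If moreover $\kappa_m\to0$ and the condition in \textup{(ii)} fails, then a deterministic bet that is constant in $n$ violates \eqref{eq:ville}.
\end{restatable}

The process simulated in \citet[Section 7]{MSM} has $\varepsilon_m=4/m$. One can take $v_m=1/32$, because each factor has an independent summand that is uniform on an interval of length one. That process is therefore an $\infty$-AEP, and all bets on its factors are valid when $r_m=o(m^2)$.

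The deterministic factors $1+\varepsilon_m$ show that \eqref{eq:bias} alone permits no deterministic horizon beyond $o(1/\varepsilon_m)$. The variability of the factors can, however, be read from the data.

\begin{restatable}{proposition}{propObservable}\label{prop:observable}
Assume only \eqref{eq:bias}. Let $H_{m,n}=\sum_{i=1}^n\psi(e_{m,i})$, and let $\delta_m\in(0,1/8)$ tend to zero. Then
\[
E_{m,n}\,\one_{\{n\varepsilon_m\le\delta_m(1+H_{m,n})\}}
\]
is an $\infty$-AEP. It satisfies $V_m^P(t)\le\exp(\delta_m)\,t^{8\delta_m}$ for $t\ge1$.
\end{restatable}

Replacing $H_{m,n}$ by zero gives back the horizon $\delta_m/\varepsilon_m$.

\section{Conclusion}

The valid horizons are characterized without moment assumptions for all bets on arbitrary factors and for products of independent factors. For i.i.d.\ factors they can be computed from a single law. Under nondegeneracy they are much longer than the accumulated bias suggests.

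These results have limits. For a single process with arbitrary dependence, our characterization holds only up to domination. For independent factors with different laws, (F) and (T) are conditions on the product and not on the individual factors. When $r_mh$ stays bounded, \eqref{eq:ville} can be strictly weaker than the $r$-AEP property, and \cref{thm:iid} characterizes only the latter. We have not studied power under alternatives.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Proofs}\label{sec:proofs}

A bound $\limsup_m\sup_Px_m(P)\le c$ holds if and only if $\limsup_mx_m(P_m)\le c$ for every sequence $(P_m)$ in $\cP$. We therefore evaluate row $m$ under a measure $P_m$, and usually omit $m$ and $P_m$ from the notation. For the same reason, the proofs apply to processes that depend on $P$.

\subsection{Proof for Section 2}

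\lemReduction*
\begin{proof}[Proof of \cref{lem:reduction}]
Necessity follows by choosing nearly optimal $\tau_m\in\cT_m$. For sufficiency, we show that $\E[E_\tau\wedge t]\le V(t)$ for every stopping time $\tau\le r$. By monotone convergence we may assume $t<\infty$. Let $Y_n=E_{\tau\wedge n}\wedge t$ and $Y=\limsup_nY_n=E_\tau\wedge t$. Since $\E[Y\mid\cF_n]\to Y$ a.s., the stopping time $\sigma=\inf\{n:Y_n\ge\E[Y\mid\cF_n]-\delta\}$ is a.s.\ finite for each $\delta>0$. Hence
\[
\E[Y]-\delta\le\E[Y_\sigma]=\lim_{N\to\infty}\E[Y_{\sigma\wedge N}]\le V(t).
\]
For $s<t$ and finite $N\le r$, stopping when $E$ first exceeds $s$, or at time $N$, gives $sP[\max_{n\le N}E_n>s]\le V(t)$. Let $N\uparrow r$ and then $s\uparrow t$.
\end{proof}

\subsection{Proofs for Section 3}

\lemDefect*
\begin{proof}[Proof of \cref{lem:defect}]
Write $d=d(\mu)$, $x_\lambda=1-\lambda+\lambda x$ and $f(\lambda)=\int x_\lambda^{-1}\dd\mu$. The map $f:[0,1]\to(0,\infty]$ is continuous. On $[0,1)$ this follows from dominated convergence. At $1$, use monotone convergence on $\{x<1\}$ and dominated convergence on $\{x\ge1\}$. Let $\hat\lambda$ be the smallest minimizer and $\hat x=x_{\hat\lambda}$. Since $0<f(\hat\lambda)\le f(0)=1$, we have $d\in[0,1)$ and $\hat x>0$ $\mu$-a.e.

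For $\lambda\in[0,1]$ and $s\in(0,1)$, put $y_s=(1-s)\hat x+sx_\lambda$. Then $\int y_s^{-1}\dd\mu\le(1-d)/(1-s)$, and minimality gives
\[
0\le\frac1s\int\Big(\frac1{y_s}-\frac1{\hat x}\Big)\dd\mu=\int\Big(\frac1{y_s}-\frac{x_\lambda}{y_s\hat x}\Big)\dd\mu .
\]
Letting $s\downarrow0$, Fatou's lemma yields
\begin{equation}\label{eq:foc}
\int\frac{x_\lambda}{\hat x^2}\dd\mu\le1-d=\int\frac1{\hat x}\dd\mu\qquad\text{for all }\lambda\in[0,1].
\end{equation}

(i) If $\nu$ has mean at most one and $\lambda<1$, the Cauchy--Schwarz inequality bounds the squared affinity by $f(\lambda)\int x_\lambda\dd\nu\le f(\lambda)$. So the affinity is at most $\sqrt{1-d}$. Conversely, let $z=1/((1-d)\hat x^2)$. By \eqref{eq:foc} with $\lambda=0$ and $\lambda=1$, the measure $z\dd\mu$ has mass and first moment at most one. Placing the missing mass at zero gives a law $\nu$ with affinity at least $\int\sqrt z\dd\mu=\sqrt{1-d}$.

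(ii) and (iii) By continuity, $d=\sup_{\lambda<1}\int(1-1/x_\lambda)\dd\mu$, and
\begin{equation}\label{eq:expansion}
1-\frac1{x_\lambda}=\lambda(x-1)-\lambda^2\frac{(x-1)^2}{x_\lambda}.
\end{equation}
Dropping the last term gives $d\le\varepsilon$. Since $(x-1)^2/x_\lambda\ge\psi(x)/2$, we also get $d\le\sup_\lambda(\lambda\varepsilon-\lambda^2v/2)\le\varepsilon^2/(2v)$. For (iii), take $\lambda=\min\{1/2,\varepsilon/(4w)\}$. Then $x_\lambda\ge1/2$, so $d\ge\lambda\varepsilon-2\lambda^2w\ge\lambda\varepsilon/2$.

(iv) We have $1-1/x_\lambda\le\lambda((x\wedge L)-1)+\one_{\{x>L\}}$. This follows from \eqref{eq:expansion} for $x\le L$ and is trivial for $x>L$. Now integrate.
\end{proof}

We apply \eqref{eq:foc} to the conditional laws of the factors. The defects $d_n$ and the smallest minimizers $\hat\lambda_n$ are $\cF_{n-1}$-measurable, because minima of $f$ over intervals are infima over countable sets. Let
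\[
\hat E=E^{\hat\lambda},\qquad R_n=\prod_{i=1}^n(1-d_i),\qquad Z_n=\frac1{R_n\hat E_n^2}.
\]
Then $\hat E_n>0$ a.s., and \eqref{eq:foc} shows that
\begin{equation}\label{eq:martingales}
\frac1{R_n\hat E_n}\text{ is a martingale, and }Z_nE_n^\lambda\text{ is a supermartingale for every bet }\lambda.
\end{equation}
These processes start at one. The bet $\lambda\equiv0$ shows that $Z$ is itself a supermartingale.

\thmSharp*
\begin{proof}[Proof of \cref{thm:sharp-ville}]
The first inequality is in \cref{lem:reduction}. For the second, replace $e_n$ by $1$ on the $\cF_{n-1}$-measurable event $\{d_1+\dots+d_n>\delta\}$. The new cumulative defect is at most $\delta$, and the process is unchanged up to time $r$ on $\{D\le\delta\}$. At the cost of the term $P[D>\delta]$, we may thus assume $D\le\delta$. Then $R_n\ge1-\delta$ for $n\le r$.

Let $\tau\in\cT$, and put $\phi=1\wedge\alpha E_\tau$, $p=\E[\phi]$ and $q=\E[Z_\tau\phi]$. By \eqref{eq:martingales},
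\[
q\le\alpha,\qquad \E[Z_\tau(1-\phi)]\le1-q,\qquad
\E\big[\sqrt{Z_\tau}\big]=\E\Big[\frac{\sqrt{R_\tau}}{R_\tau\hat E_\tau}\Big]\ge\sqrt{1-\delta}.
\]
The Cauchy--Schwarz inequality with the weights $\phi$ and $1-\phi$ now gives
\[
\sqrt{1-\delta}\le\sqrt{pq}+\sqrt{(1-p)(1-q)}=\cos\big(\arcsin\sqrt p-\arcsin\sqrt q\big).
\]
Hence $\arcsin\sqrt p\le\theta:=\arcsin\sqrt\alpha+\arcsin\sqrt\delta$. Since $\alpha+\delta\le1$, we have $\theta\le\pi/2$. Thus $p\le\sin^2\theta$, which is the stated bound.

For equality, let $e_1=1/\alpha$ with probability $\sin^2\theta$ and $e_1=0$ otherwise, independently of $\cF_0$, and let $e_n=1$ for $n\ge2$. The law of $e_1$ has affinity $\sqrt{1-\delta}$ with the law of mean one on $\{0,1/\alpha\}$. So $D\le\delta$ by \cref{lem:defect}(i), while $P[E^*\ge1/\alpha]=\sin^2\theta$.
\end{proof}

\subsection{Proofs for Section 4}

\thmBets*
\begin{proof}[Proof of \cref{thm:all-bets}]
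For sufficiency, let $m\to\infty$ and then $\delta\downarrow0$ in \cref{thm:sharp-ville}, and apply \cref{lem:reduction}.

Conversely, suppose that $P_m[D_m^{P_m}>\delta]>c$ along a subsequence, with $c,\delta>0$. Choose finite $N=N_m\le r_m$ with $P_m[d_1+\dots+d_N>\delta]>c$, and use in row $m$ the bet $\hat\lambda$ computed under $P_m$. Put $R'=R_N\vee\exp(-\delta)$. Since $R_N\le\exp(-d_1-\dots-d_N)$,
\[
\E[(R')^{-1/2}]\ge c':=1+c(\exp(\delta/2)-1)>1 .
\]
The Cauchy--Schwarz inequality, the bound $1/(x\wedge t)\le1/x+1/t$ and \eqref{eq:martingales} give
\[
(c')^2\le\E[\hat E_N\wedge t]\;\E\Big[\frac1{R'(\hat E_N\wedge t)}\Big]\le\E[\hat E_N\wedge t]\Big(1+\frac{\exp\delta}{t}\Big).
\]
For a large fixed $t$, we obtain $\E[\hat E_N\wedge t]\ge c'$ along the subsequence. So $\hat E$ is not an $r$-AEP.
\end{proof}

\thmDrift*
\begin{proof}[Proof of \cref{thm:drift}]
The factor with index $n+1$ in (b) has conditional mean at most $1+\eta_n^+$. So (a) implies (b) by \cref{lem:defect}(ii).

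Assume (b). The process $(1+E)/2$ is the product of these factors and the initial factor $(1+E_0)/2$, which is an asymptotic e-variable. By \cref{lem:defect}(iv) and Markov's inequality, the defect of the initial factor has limit superior at most $1/L$ for every $L\ge1$, so it tends to zero. After a shift of time, \cref{thm:all-bets} shows that $(1+E)/2$ is an $r$-AEP. This gives (c), because $x\wedge t=2\big(\frac{1+x}2\wedge\frac{1+t}2\big)-1$.

Assume (c) and the additional hypotheses, and put $A_n=\sum_{i<n}\eta_i$. For $K>1$ and finite $N\le r$, let $\tau=N\wedge\inf\{n:E_n\ge K\}$. Then $E_\tau\le t:=C(1+K)$, so $\E[A_\tau]=\E[E_\tau]-1\le V(t)-1$. Therefore
\[
P[A_N>\delta]\le P[E^*\ge K]+P[A_\tau>\delta]\le\frac{V(K)}K+\frac{V(t)-1}\delta .
\]
Letting $N\uparrow r$, then $m\to\infty$, and then $K\to\infty$ proves (a).

In the last assertion, sufficiency follows by applying (b)$\Rightarrow$(c) to $L^P$. For necessity we use \citet[Proposition 3.4 and Theorem 3.6]{MSM}. They show that, for an $r$-AEP, there are $t_m\to\infty$ and, for all large $m$ and all $P$, nonnegative $P$-supermartingales $(M^P_{m,n})_{n\le r_m}$ such that $M^P_{m,n}\ge E_{m,n}\wedge t_m$ a.s.\ and $\limsup_m\sup_P\E_P[M^P_{m,0}]\le1$. Let $L^P=M^P\vee E$ where $M^P$ is defined, and $L^P=E$ elsewhere. Then $L^P=M^P$ up to time $r_m$ on the event $\{\sup_{n\le r_m}M^P_{m,n}<t_m\}$, whose probability tends to one uniformly by Ville's inequality. Hence the initial value of $L^P$ is an asymptotic e-variable. On the same event, every betting process on the factors of $1+L^P$ agrees with the corresponding one for $1+M^P$, which is a supermartingale started at one. All these betting processes are thus $r$-AEPs, and \cref{thm:all-bets} gives (b) for $L^P$.
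\end{proof}

\subsection{Proofs for Section 5}

\thmIndependent*
\begin{proof}[Proof of \cref{thm:independent}]
Necessity follows from \cref{lem:reduction}. Assume (F) and (T), and fix $t\ge1$ and stopping times $\tau=\tau_m\in\cT_m$. Since each $\tau_m$ is bounded, we may assume that every $r_m$ is finite. Fix $\rho,\delta\in(0,1)$, and let $k=k_m$ be the last $n\le r$ with $\E[E_n\wedge1]\ge\rho^2$. It exists because $E_0=1$.

\emph{Step 1: times up to $k$.} For $n\le k$, the variable $U_n=\prod_{n<i\le k}e_i$ is independent of $\cF_n$. For $T,L\ge1$, put
\[
G(T)=\E[E_k\wedge T],\qquad g_n(T)=\E[U_n\wedge T],\qquad u(L)=\max_{n\le r}\E[E_n\wedge L].
\]
We have $u(L)\ge1$, and $u(L)\to1$ as $m\to\infty$ by (F). Jensen's inequality conditionally on $U_n$ and Markov's inequality give
\begin{equation}\label{eq:early-one}
G(T)\le\E\big[((E_n\wedge L)U_n)\wedge T\big]+TP[E_n>L]\le u(L)\Big(g_n(T)+\frac TL\Big).
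\end{equation}
On the other hand, $E_k\wedge tT\ge(E_n\wedge t)(U_n\wedge T)$. Summing over the events $\{\tau\wedge k=n\}\in\cF_n$ gives
\begin{equation}\label{eq:early-two}
G(tT)\ge\E[E_{\tau\wedge k}\wedge t]\,\min_{n\le k}g_n(T).
\end{equation}
Take a subsequence along which $\E[E_{\tau\wedge k}\wedge t]$ converges to its limit superior $A$, and let $\Gamma(T)=\liminf_mG(T)$ along it. Letting $m\to\infty$ and then $L\to\infty$ in \eqref{eq:early-one} and \eqref{eq:early-two} yields $\Gamma(tT)\ge A\Gamma(T)$. Since $\Gamma(1)\ge\rho^2$ and $\Gamma\le1$ by (F), we get $\rho^2A^j\le\Gamma(t^j)\le1$ for every $j$. Hence $A\le1$.

\emph{Step 2: times after $k$.} Let $\sigma=\inf\{n>k:E_n\ge\delta\}$ and $p=P[\sigma\le r]$. We claim that
\begin{equation}\label{eq:late}
p\le2\rho+2P[E^*\ge\delta^2/\rho]^{1/2}.
\end{equation}
We may assume $p>2\rho$. Let $j$ be the least integer with $P[\sigma\le j]\ge p/2$. Then $P[j\le\sigma\le r]\ge p/2$ as well. For $k<n\le j$, the variable
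\[
Y_n=\max_{j\le l\le r}\prod_{n<i\le l}e_i
\]
is independent of $\cF_n$, and $E_nY_n=\max_{j\le l\le r}E_l$. The definition of $k$ gives $P[E_n>\rho]\le\rho$, so
\[
p/2\le P[E_nY_n\ge\delta]\le\rho+P[Y_n\ge\delta/\rho].
\]
Consequently,
\[
P[E^*\ge\delta^2/\rho]\ge\sum_{k<n\le j}P[\sigma=n]\,P[Y_n\ge\delta/\rho]\ge(p/2-\rho)^2,
\]
which proves \eqref{eq:late}.

Finally, $\E[E_\tau\wedge t]\le\E[E_{\tau\wedge k}\wedge t]+\delta+tp$. By the two steps,
\[
\limsup_m\E[E_\tau\wedge t]\le1+\delta+2t\rho+2t\limsup_mP[E^*\ge\delta^2/\rho]^{1/2}.
\]
Let $\rho\downarrow0$, using (T), and then let $\delta\downarrow0$.
\end{proof}

\thmIid*
\begin{proof}[Proof of \cref{thm:iid}]
Write $S_n=\log E_n=X_1+\dots+X_n$ and $Y^K=(X\vee(-2))\wedge K$. A subscript $i$ indicates that a variable is computed from $e_i$.

\emph{Step 1: necessity of \textup{(B)}.} Suppose that $(r\wedge h^{-1})\beta(t)\ge c>0$ along a subsequence. Let $n=r\wedge\lceil1/h\rceil$, so that $nh\le3$, and let $W=\prod_{i\le n}(e_i\wedge t)\le E_n$. By independence and \cref{lem:truncated}(i),
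\[
\E[W]=(1+\beta(t))^n\ge1+c,\qquad \E[W^2]\le\exp(6t^2).
\]
By \cref{lem:second-moment}, $E$ is not an $r$-AEP.

If $rh\to\infty$, we can instead take $n=N\lceil1/h\rceil$ for any fixed integer $N$, since $n\le r$ eventually. Then $\E[W]\ge(1+c)^N$ and $\E[W^2]\le\exp(6t^2N)$. For large $N$ we have $(1+c)^N>2+6t^2N$, so \eqref{eq:ville} fails by \cref{lem:second-moment}.

\emph{Step 2: \eqref{eq:ville} implies \textup{(J)}.} Let $c=1/400$. We first show that
\begin{equation}\label{eq:descent}
P[S_n\ge-x/2]\ge1/2\qquad\text{whenever }x\ge3\text{ and }n\le cx/a(x).
\end{equation}
We have $X\ge Y^{\log2}-\zeta$ and $nh\le cx$. By \cref{lem:truncated}(ii), the sum $\sum_{i\le n}Y_i^{\log2}$ has mean at least $-2cx\ge-x/8$ and variance at most $9cx$. By Chebyshev's inequality, it is below $-x/4$ with probability at most $576c/x\le192c$. Also,
\[
P\Big[\sum_{i\le n}\zeta_i>\frac x4\Big]=P\Big[\sum_{i\le n}(\zeta_i\wedge x)>\frac x4\Big]\le\frac{4na(x)}x\le4c .
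\]
Since $196c<1/2$, this proves \eqref{eq:descent}.

For $K\ge3$ and $1\le n\le r$, define the events
\[
A_n=\{X_n>K,\ n-1\le cX_n/a(X_n)\},\qquad A_n'=A_n\cap\{S_{n-1}\ge-X_n/2\}.
\]
The $A_n$ are independent, and summing their indicators with $X$ in place of $X_n$ gives $\sum_{n\le r}P[A_n]\ge cJ(K)$. Conditioning on $X_n$ and using \eqref{eq:descent} gives $P[A_n']\ge P[A_n]/2$. On $A_n'$ we have $S_n\ge K/2$.

For finite $N\le r$, let $\Sigma=\sum_{n\le N}P[A_n]$. The count $\sum_{n\le N}\one_{A_n'}$ has mean at least $\Sigma/2$ and second moment at most $\Sigma+\Sigma^2$. By the Cauchy--Schwarz inequality, it is positive with probability at least $\Sigma/(4+4\Sigma)\ge(1\wedge\Sigma)/8$. Letting $N\uparrow r$, we obtain
\[
P[E^*\ge\exp(K/2)]\ge\tfrac18\big(1\wedge cJ(K)\big)
\]
for all $m$ and $P$. Hence \eqref{eq:ville} implies (J).

\emph{Step 3: sufficiency at early times.} Assume (B) and (J), and fix $t\ge1$ and $\tau=\tau_m\in\cT_m$. For fixed $N\ge2$, put $s=r\wedge\lfloor N/h\rfloor$, and let $L>2$. Since $s\le N(r\wedge h^{-1})$, condition (B) gives $s\beta(L)^+\to0$. The process $(1+\beta(L)^+)^{-n}\prod_{i\le n}(e_i\wedge L)$ is a supermartingale. The truncation changes one of the first $s$ factors with probability at most $sP[e>L]$. By \cref{lem:truncated}(i),
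\[
\E[E_{\tau\wedge s}\wedge t]\le\exp(s\beta(L)^+)+t\,\frac{s\beta(L)^++N}{L-2}.
\]
Letting $m\to\infty$ and then $L\to\infty$ gives $\limsup_m\E[E_{\tau\wedge s}\wedge t]\le1$.

\emph{Step 4: sufficiency at late times.} Only the rows with $r>s$ matter here, and in these rows $r\ge s+1>N/h$. Fix $K\ge3$. By (B), $\beta(\exp K)^+/h\to0$ along these rows. For large $m$, \cref{lem:truncated}(iii) therefore gives $\E[Y^K]\le-h/5$ and $\operatorname{Var}(Y^K)\le K^2h$. Sample means form a reversed martingale, so Doob's maximal inequality shows that
\[
\sum_{i\le n}Y_i^K\le-\frac{3nh}{20}\qquad\text{for all }n>s,
\]
except with probability at most $K^2h/((s+1)(h/20)^2)\le400K^2/N$.

Let $\xi=X$ on $\{X>K\}$ and $\xi=0$ elsewhere, so that $X\le Y^K+\xi-\zeta$. For $x\ge1$,
\[
\E[(\zeta+h/10)\wedge x]\ge\max\{h/10,\E[\zeta\wedge x]\}\ge a(x)/11 .
\]
\Cref{lem:overtaking}, applied to the pairs $(\xi_i,\zeta_i+h/10)$, thus shows that
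\[
\sum_{i\le n}(\xi_i-\zeta_i)\le\frac{nh}{10}\qquad\text{for all }n\le r,
\]
except with probability at most $22J(K)$. Outside the two exceptional events, $S_n\le-nh/20\le-N/20$ for $s<n\le r$. Together with Step 3, this gives
\[
\limsup_m\E[E_\tau\wedge t]\le1+\exp(-N/20)+t\Big(\frac{400K^2}N+22\limsup_mJ(K)\Big).
\]
Letting $N\to\infty$ and then $K\to\infty$ shows that $E$ is an $r$-AEP.

Every $r$-AEP satisfies \eqref{eq:ville}, so Steps 1 and 2 give the remaining implications of the theorem.
\end{proof}

\thmThree*
\begin{proof}[Proof of \cref{thm:three-horizons}]
The process $(1+\varepsilon)^{-n}E_n$ is a supermartingale. Hence $V(\infty)\le\exp(r\varepsilon)$, which gives (i). By \cref{lem:defect}(ii), $D\le r\varepsilon(1\wedge\kappa)$, so (ii) follows from \cref{thm:all-bets}.

For (iii), it remains to show that $V(t)\le t^{4\kappa}$, which is trivial if $4\kappa\ge1$. Otherwise let $\gamma=1-4\kappa$. For $y\ge0$, Taylor's formula gives
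\[
1+\gamma(y-1)-y^\gamma=\gamma(1-\gamma)\int_1^y(y-u)u^{\gamma-2}\dd u\ge\tfrac14\gamma(1-\gamma)\psi(y).
\]
Indeed, the integral is at least $(y-1)^2/2$ for $y\le1$, and at least $y-1-\log y\ge\psi(y)/4$ for $y\ge1$. Thus $\E[e_n^\gamma\mid\cF_{n-1}]\le1+\gamma\varepsilon-\gamma\kappa v=1$, and the $\gamma$-th power of $E$ is a supermartingale. The bound follows from $x\wedge t\le t^{1-\gamma}x^\gamma$.

For necessity, we work under the measure $P$ in the statement. Since $\E[E_n]\ge1+n\varepsilon$, the condition in (i) is necessary. \Cref{lem:defect}(iii) gives $D\ge r\varepsilon\min\{1/4,\kappa/(8C)\}$, so the condition in (ii) is necessary by \cref{thm:all-bets}. If the condition in (iii) fails, then $r\varepsilon\ge c$ and $\kappa\ge c$ along a subsequence, for some $c>0$. With $n=\lceil c/\varepsilon\rceil\le r$,
\[
\E[E_n]\ge1+c,\qquad \E[E_n^2]\le(1+2\varepsilon+Cv)^n\le\exp\big((2+C/c)(c+\varepsilon)\big).
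\]
By \cref{lem:second-moment}, $E$ is not an $r$-AEP.

Finally, suppose that $\kappa\to0$ and that $r\varepsilon\kappa\ge c>0$ along a subsequence. Take $n=\lceil c/(\varepsilon\kappa)\rceil\le r$ and $\lambda=1\wedge\ell\kappa$, with $\ell>0$ fixed. For large $m$,
\begin{align*}
\E[E_n^\lambda]&=(1+\ell\varepsilon\kappa)^n\longrightarrow\exp(c\ell),\\
\E[(E_n^\lambda)^2]&\le\big(1+(2\ell+C\ell^2)\varepsilon\kappa\big)^n\longrightarrow\exp\big(c(2\ell+C\ell^2)\big).
\end{align*}
Choose $\ell$ with $\exp(c\ell)>2+c(2\ell+C\ell^2)$. Then $E^\lambda$ violates \eqref{eq:ville} by \cref{lem:second-moment}.
\end{proof}

\propObservable*
\begin{proof}[Proof of \cref{prop:observable}]
Let $\gamma=1-8\delta$ and $g(y)=\log(1-\gamma+\gamma y)-\gamma\log y$. Then $g(1)=0$ and
\[
g'(y)=\frac{\gamma(1-\gamma)(y-1)}{y(1-\gamma+\gamma y)}.
\]
The denominator is at most $4$ on $(0,2]$, and $g$ increases on $[2,\infty)$. Hence $g\ge\gamma\delta\psi$, that is, $y^\gamma\exp(\gamma\delta\psi(y))\le1-\gamma+\gamma y$. This also holds at $y=0$. By \eqref{eq:bias},
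\[
M_n=\big(E_n\exp(\delta H_n-n\varepsilon)\big)^\gamma
\]
is a supermartingale started at one. On $\{n\varepsilon\le\delta(1+H_n)\}$ we have $E_n\wedge t\le t^{1-\gamma}(E_n)^\gamma\le t^{8\delta}\exp(\delta)M_n$. Optional stopping and \cref{lem:reduction} finish the proof.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\paragraph*{A second moment test.}
An excess in expectation survives truncation when second moments are bounded.

\begin{lemma}\label{lem:second-moment}
Suppose that, along a subsequence, there are $P_m\in\cP$, times $n_m\le r_m$ and variables $0\le W_m\le E_{m,n_m}$ with $\liminf\E_{P_m}[W_m]\ge c_1>1$ and $\limsup\E_{P_m}[W_m^2]\le c_2<\infty$. Then $E$ is not an $r$-AEP. If $c_1>2+\log c_2$, then \eqref{eq:ville} fails.
\end{lemma}

\begin{proof}
Since $w\wedge T\ge w-w^2/T$, we have $\liminf\E_{P_m}[E_{m,n_m}\wedge T]\ge c_1-c_2/T$. This exceeds one for large $T$. If \eqref{eq:ville} holds, the reverse Fatou lemma gives, for $T\ge1$,
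\[
\limsup\E_{P_m}[E_{m,n_m}\wedge T]\le\int_0^T\limsup P_m[E_m^*\ge x]\dd x\le1+\log T .
\]
Taking $T=c_2\ge c_1^2$ yields $c_1\le2+\log c_2$.
\end{proof}

\paragraph*{Truncated moments.}
We use the notation of \cref{sec:iid}, with $Y^K=(X\vee(-2))\wedge K$.

\begin{lemma}\label{lem:truncated}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $t\ge2$, we have $\E[(e\wedge t)^2]\le1+2t^2h$ and $(t-2)P[e>t]\le\beta(t)^++h$.
\item For $K=\log2$, we have $\E[Y^K]\ge-2h$ and $\E[(Y^K)^2]\le9h$.
\item For $K\ge3$, we have $\E[Y^K]\le\frac32\beta(\exp K)^+-h/4$ and $\E[(Y^K)^2]\le K^2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=(e\wedge2)-1\in[-1,1]$ and $v=\E[u^2]=\E[\psi(e)]$. Then $\E[u]=\beta(2)$ and $h=v+|\beta(2)|$.

(i) We have $(t-2)P[e>t]\le\beta(t)-\beta(2)\le(t-2)v$. This gives the second bound, and also $\beta(t)\le th$. Since $((e\wedge t)-1)^2\le t^2u^2$, we get $\E[(e\wedge t)^2]\le1+2th+t^2h\le1+2t^2h$.

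(ii) Here $Y^K=\log(1+u)\vee(-2)$, and it suffices to show that $|Y^K|\le3|u|$ and $Y^K\ge u-2u^2$. Both bounds are clear for $u\ge0$. Let $u_0=\exp(-2)-1$. On $[u_0,0)$, the ratios $\log(1+u)/u$ and $(u-\log(1+u))/u^2$ are power series in $|u|$ with positive coefficients. They are largest at $u_0$, where they are below $3$ and $2$ respectively. As $u$ decreases below $u_0$, the value $Y^K=-2$ is constant and both bounds become weaker.

(iii) On $\{e\le2\}$ we have $|Y^K|\le3|u|$ as in (ii). On $\{e>2\}$ we have $|Y^K|\le K$ and $u=1$. This bounds the second moment. With $L=\exp K$,
\[
Y^K\le u-\frac{u^2}4+\frac{(e\wedge L)-(e\wedge2)}2 .
\]
For $e\le2$, this holds because both $\log(1+u)$ and $-2$ are at most $u-u^2/4$. For $e>2$, it follows from $\log y\le\log2+(y-2)/2$ and $\log2<3/4$. Taking expectations, and using $\beta(2)=2\beta(2)^+-|\beta(2)|$ and $\beta(2)\le\beta(L)$, we obtain
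\[
\E[Y^K]\le\frac{\beta(2)+\beta(L)}2-\frac v4\le\frac32\beta(L)^+-\frac h4 .\qedhere
\]
\end{proof}

\paragraph*{Overtaking probabilities.}
The last lemma is a quantitative, finite-horizon form of one direction of the test of \citet{Erickson}. The renewal bound $U(x)\le2x/\ell(x)$ in its proof also appears there.

\begin{lemma}\label{lem:overtaking}
Let $(\xi_i,\chi_i)$, $i\ge1$, be i.i.d.\ copies of a pair $(\xi,\chi)$ with values in $[0,\infty)\times(0,\infty]$, whose coordinates may be dependent. Let $\ell(x)=\E[\chi\wedge x]$. Then, for $r\in\{1,2,\dots,\infty\}$,
\[
P\Big[\sum_{i\le n}\xi_i>\sum_{i\le n}\chi_i\text{ for some }n\le r\Big]\le\E\Big[\Big(r\wedge\frac{2\xi}{\ell(\xi)}\Big)\one_{\{\xi>0\}}\Big].
\]
\end{lemma}

\begin{proof}
For $x\in[-\infty,\infty)$, let $\nu(x)=\min\{n\ge0:\chi_1+\dots+\chi_n\ge x\}$ and $U(x)=\E[\nu(x)]$. Thus $U(x)=0$ for $x\le0$. For $x>0$ we have $\sum_{i\le\nu(x)}(\chi_i\wedge x)\le2x$, so Wald's identity gives $U(x)\le2x/\ell(x)$. Restarting the sum at time $\nu(x)$, and conditioning on $\chi_1$, give respectively
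\[
U(x+y)\le U(x)+U(y),\qquad \E[U(y-\chi)]=U(y)-\one_{\{y>0\}}\qquad(y\ge0).
\]

Suppose that $\E[U(\xi)]<\infty$, and define $Q_0=0$ and $Q_n=(Q_{n-1}+\xi_n-\chi_n)^+$. Then $U(Q_n)\le U(Q_{n-1}-\chi_n)+U(\xi_n)$, so
\[
\E[U(Q_n)]\le\E[U(Q_{n-1})]-P[Q_{n-1}>0]+\E[U(\xi)].
\]
Summing gives $N^{-1}\sum_{n<N}P[Q_n>0]\le\E[U(\xi)]$ for every $N\ge1$. By reversing the order of the increments, $Q_n$ has the law of $\max_{0\le k\le n}\sum_{i\le k}(\xi_i-\chi_i)$. Hence $P[Q_n>0]$ increases to the probability in the statement for $r=\infty$, which is therefore at most $\E[U(\xi)]$. This bound is trivial when $\E[U(\xi)]=\infty$.

For finite $r$, apply this bound to $\xi\one_{\{U(\xi)\le r\}}$. The modification changes one of the first $r$ terms with probability at most $rP[U(\xi)>r]$. The probability in the statement is thus at most $\E[r\wedge U(\xi)]$, and the bound on $U$ completes the proof.
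\end{proof}

\end{document}
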